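\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\bt}{\mathbf t}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Tail approximations of the Toeplitz and Hankel laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalue distributions of large random symmetric Toeplitz and Hankel matrices converge to two universal laws, $\gamma_T$ and $\gamma_H$, for which no closed form is known. We prove that $\gamma_T(x,\infty)\sim C_Te^{-x^2/(2K^2)}$ and $\gamma_H(x,\infty)\sim C_Hxe^{-x^2/K^2}$ as $x\to\infty$. Here $K^2=0.68698\ldots$ is the Garsia--Rodemich--Rumsey constant and $C_T,C_H$ are given by explicit products. Both formulas are the first terms of complete asymptotic expansions. As a consequence we find the exact growth of the moments of the two laws, which was left open for $\gamma_T$ by Hammond and Miller.

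There are two steps. We first expand the probability that one small cell of frequencies produces a large eigenvalue. We then show that the tail of the law equals this probability per unit length, to all orders.
\end{abstract}

\section{Introduction}

Let $X_0,X_1,\ldots$ be i.i.d.\ real random variables with mean zero and variance one, and form the Toeplitz and Hankel matrices
\[
\mathbf T_n=(X_{|j-k|})_{1\le j,k\le n},\qquad \mathbf H_n=(X_{j+k-1})_{1\le j,k\le n}.
\]
After division by $\sqrt n$, their empirical eigenvalue distributions converge to symmetric probability measures $\gamma_T$ and $\gamma_H$ that do not depend on the law of $X_0$. This paper is about
\[
\gamma_T(x,\infty)\quad\text{and}\quad\gamma_H(x,\infty)
\]
for large $x$, and about the moments $m_{2k}(\gamma_T)$ and $m_{2k}(\gamma_H)$ for large $k$.

The question arises in several ways. In random matrix theory, these two laws are to Toeplitz and Hankel matrices what the semicircle law is to Wigner matrices. Bai \cite{Bai} asked whether they exist. This was proved by Bryc, Dembo and Jiang \cite{BDJ} and, for $\gamma_T$, also by Hammond and Miller \cite{HM}. Both laws have unbounded support, so the decay of the tail takes the place of the behavior at a spectral edge. Since $\mathbf H_n$ is a nonsymmetric Toeplitz matrix with its columns reversed, $\gamma_H$ also describes the singular values of such matrices.

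In combinatorics, $m_{2k}$ is a sum over the pairings of $2k$ points of the volumes of certain polytopes, some of which are given by Eulerian numbers \cite{BDJ}. Each volume is at most one, so $m_{2k}(\gamma_T)\le(2k-1)!!$. The ratio of the two sides is the mean volume attached to a random pairing.

In the theory of disordered systems, the two laws can be viewed as densities of states of random operators with long-range hopping. Their tails are then analogues of the band tails for which Halperin and Lax \cite{HL} and Zittartz and Langer \cite{ZL} devised the heuristic method of optimal fluctuation.

Little was known about these tails. Hammond and Miller \cite{HM} proved that $m_{2k}(\gamma_T)/(2k-1)!!\to0$ and that $m_{2k}(\gamma_T)^{1/2k}\ge k^{1/2-o(1)}$, and they pointed out that they did not have the exact asymptotics. Sen and Vir\'ag \cite{SV11} showed that $\gamma_T$ has a bounded density. Band versions of the laws are studied in \cite{LW}, and a recent approach through circulant-type matrices is in \cite{BV}.

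The closest earlier work concerns the largest eigenvalue. Its order was found in \cite{Meckes} (see also \cite{Adamczak}). Under a moment assumption, Sen and Vir\'ag \cite{SV13} proved that $\lambda_1(\mathbf T_n)/\sqrt{2n\log n}\to K$, where $K$ is the value of an extremal problem of Garsia, Rodemich and Rumsey \cite{GRR}. Onatski \cite{Onatski} treated rectangular matrices. The theorem of \cite{SV13} suggests the exponent $-x^2/(2K^2)$ for the tail of $\gamma_T$. It does not imply it, because it concerns one eigenvalue at height of order $\sqrt{\log n}$, whereas $\gamma_T(x,\infty)$ counts a positive fraction of the eigenvalues. We know of no earlier determination of the exponential rate for either law. We obtain the rates, the prefactors and expansions to all orders.

Our plan is the one that Liu \cite{Liu} used for the tail of $\int e^{f(t)}\,dt$, with $f$ a smooth Gaussian field; it is related to the double sum method \cite{Pit}. Liu divides the domain into cells. In one cell he conditions on the value and the derivatives of the field and evaluates the probability by Taylor expansion. He then shows that the cells contribute additively. Here the domain is the set of frequencies, and the integral is replaced by an eigenvalue. In the first step, Taylor expansion becomes perturbation theory around the optimal profile, whose nondegeneracy must be proved. In the second step, a new difficulty appears. The size of the matrix tends to infinity before $x$ does, so every rare configuration occurs with positive density, and the cells interact through a kernel that is not summable. We deal with this by measuring all errors in rank or in trace norm.

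Section \ref{sec:pre} sets up the model and lists the results that we quote. Section \ref{sec:main} states the main theorem and the two steps. The steps are proved in Sections \ref{sec:one} and \ref{sec:two}, and the supporting lemmas are collected in the Appendix.

\section{Preliminaries and existing results}\label{sec:pre}

\subsection{The extremal problem and the model}

For a complex function $f\in L^2[-\frac12,\frac12]$, extended by zero, put $\hat f(t)=\int f(x)e^{-i\pi tx}dx$ and
\[
F(f)=\|f*f\|_2^2=\frac12\int_\R|\hat f|^4,\qquad K^2=\sup_{\|f\|_2=1}F(f).
\]
The constant function gives $K^2\ge2/3$. The value is $K^2=0.68698\ldots$; see \cite{GRR} and the appendix of \cite{SV13}. There is a unique nonnegative maximizer $g$, and it is even (Lemma \ref{lem:max}). Let $\cG$ be the operator on $L^2[-\frac12,\frac12]$ with kernel $(g*g)(x-x')$, and let $\mu_0\ge\mu_1\ge\cdots\ge0$ be its eigenvalues. Lemma \ref{lem:max} also gives
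\begin{equation}\label{mu}
\mu_0=K^2,\qquad\mu_1=K^2/3,\qquad\sum_{k\ge2}\mu_k\le1/9.
\end{equation}
We write $\tau=(\int x^2g(x)^2dx)^{1/2}$.

The two laws are treated together. For $\gamma_T$ take $\F=\R$ and $\beta=1$; for $\gamma_H$ take $\F=\mathbb C$ and $\beta=2$. We always regard $\ell^2=\ell^2(\Z;\F)$ as a \emph{real} Hilbert space, with $\langle c,c'\rangle=\operatorname{Re}\sum\bar c_jc_j'$. Let $\cH$ be the space of $\F$-valued functions $\psi=2^{-1/2}\hat f$ with $f$ as above. By Parseval's identity on $[-1,1]$, the sum of a product of two or four elements of $\cH$ over any translate of $\Z$ equals its integral over $\R$. In particular, restriction to $\Z$ identifies $\cH$ with a subspace of $\ell^2$. The orthogonal projection onto it has the real matrix
\[
\Pi_{jk}=\frac{\sin(\pi(j-k)/2)}{\pi(j-k)},\qquad\Pi_{jj}=\sum_k\Pi_{jk}^2=\frac12 .
\]
For a bounded $\F$-valued sequence $b$, define the symmetric real-linear operator
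\[
M(b)c=\sqrt2\,\Pi\bigl(b\,\overline{\Pi c}\bigr).
\]
Thus $\langle\psi,M(b)\psi\rangle=\langle b,\sqrt2\psi^2\rangle$ for $\psi\in\cH$. Clearly $\|M(b)\|\le\sqrt2\|b\|_\infty$, and the rank of $M(b)$ is at most twice the size of the support of $b$.

When $\F=\mathbb C$, the operator $M(b)$ anticommutes with $i$, and its square is $DD^*$ with $D=\sqrt2\,\Pi\diag(b)\Pi$. Its positive eigenvalues are therefore the singular values of $D$. In both cases the squares of the positive eigenvalues sum to at most $2\sum|b_j||b_k|\Pi_{jk}^2\le\|b\|_2^2$. Hence the two largest eigenvalues satisfy
\begin{equation}\label{top}
\lambda_1(M(b))\le K\|b\|_2,\qquad\lambda_2(M(b))\le\|b\|_2/\sqrt2,
\end{equation}
where the first bound is the Cauchy--Schwarz inequality.

Let $\xi=(\xi_j)_{j\in\Z}$ be i.i.d.\ standard Gaussian vectors in $\F=\R^\beta$. Define measures on $(0,\infty)$ by
\begin{equation}\label{nu}
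\nu_1(x,\infty)=\tfrac12\gamma_T(x,\infty),\qquad\nu_2(x,\infty)=\gamma_H(x/\sqrt2,\infty).
\end{equation}
Lemma \ref{lem:model} shows that $\nu_\beta$ is the mean number of eigenvalues of $M(\xi)$ per site. For $\beta=1$ this representation is due to Sen and Vir\'ag \cite{SV11,SV13}.

The optimal eigenvector and the optimal profile are the real functions
\[
\varphi=2^{-1/2}\hat g,\qquad h=\sqrt2\,\varphi^2/K,\qquad\|\varphi\|_2=\|h\|_2=1.
\]
A subscript $s\in\R$ denotes translation, as in $h_s(j)=h(j-s)$ and $h'_s(j)=h'(j-s)$. On $\cH$, the operator $\cG$ becomes $\psi\mapsto2\Pi(\varphi^2\psi)$. So $M(h_s)$ is a translate of $K^{-1}\cG$ composed with complex conjugation. By \eqref{mu},
\begin{equation}\label{gap}
M(h_s)\varphi_s=K\varphi_s,\qquad K-M(h_s)\ge2K/3\ \text{ on }\varphi_s^\perp .
\end{equation}
Let $S$ be the inverse of $K-M(h_s)$ on $\varphi_s^\perp$, extended by $S\varphi_s=0$.

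Finally, let $\bt=(s,\theta)$, where $\theta\in\R/2\pi\Z$ if $\beta=2$ and $\theta=0$ if $\beta=1$. We define a smooth homogeneous Gaussian field in $\beta$ variables by
\[
Y(\bt)=\langle\xi,h_\bt\rangle,\qquad h_\bt=e^{i\theta}h_s .
\]

\subsection{Results that we quote}

\begin{proposition}[{\cite[Theorems 1.1 and 1.2]{BDJ}}]\label{prop:bdj}
Almost surely, the empirical eigenvalue distributions of $n^{-1/2}\mathbf T_n$ and $n^{-1/2}\mathbf H_n$ converge weakly to nonrandom symmetric measures $\gamma_T$ and $\gamma_H$, which do not depend on the law of $X_0$.
\end{proposition}

\begin{proposition}[Kac--Rice formula {\cite[Theorem 6.4]{AW}}]\label{prop:kr}
Let $f_0$ be the density of $\nabla Y(\bt)$ at $0$. For a bounded set $U$ and a measurable $\Phi\ge0$,
\[
\E\sum_{\bt\in U:\,\nabla Y(\bt)=0}\Phi(\bt,\xi)=f_0\int_U\E\bigl[|\det\nabla^2Y(\bt)|\,\Phi(\bt,\xi)\bigm|\nabla Y(\bt)=0\bigr]\,d\bt .
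\]
\end{proposition}

The cited theorem covers bounded continuous $\Phi$ that depend on finitely many $\xi_j$. Both sides define finite measures, so the general case follows.

\begin{proposition}[Perturbation series {\cite[Chapters II and VII]{Kato}}]\label{prop:kato}
By \eqref{gap}, there are constants $c,C>0$ such that, for $\|b\|_\infty\le c$ and all $s$,
\[
\lambda_1(M(h_s+b))=K\Bigl(1+\sum_{r\ge1}q_r(b)\Bigr),\qquad|q_r(b)|\le(C\|b\|_\infty)^r .
\]
With $V=M(b)$, we have $q_1=\langle b,h_s\rangle$ and $q_2=K^{-1}\langle V\varphi_s,SV\varphi_s\rangle$. Each $q_r$ is a fixed linear combination of products of numbers $\langle\varphi_s,VS^{k_1}V\cdots S^{k_i}V\varphi_s\rangle$, with $r$ factors $V$ in each product.
\end{proposition}

Write $\cN(A,t)$ for the number of eigenvalues of $A$ above $t$, and $\|\cdot\|_1$ for the trace norm. We use three standard facts about a symmetric perturbation $E$. It changes $\cN$ by at most its rank. It changes $\tr f(A)$ by at most $\operatorname{Lip}(f)\|E\|_1$. For $t'>0$,
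\begin{equation}\label{weyl}
\cN(A+E,t+t')\le\cN(A,t)+\|E\|_1/t' .
\end{equation}

Throughout, $u$ is a large level and
\[
R=\lfloor u\rfloor,\quad\delta=u^{-1/4},\quad\rho=u^{-1/20},\quad L=\lceil\exp(u^{9/5})\rceil,\quad\varepsilon_u=\exp(-u^2/2-u^{3/2}).
\]
The point of these choices is that $u^{3/2}\ll\delta u^2\ll\log L\ll\rho^2u^2$. The \emph{cells} are the sets $\{iL+1,\ldots,(i+1)L\}$. The \emph{window} of a site $a\in\Z$ is $I_a=\{j:|j-a|\le R\}$, and $W_a(b)=\|b1_{I_a}\|_2$. A site $a$ is \emph{high} if $W_a(\xi)>(1-\delta)u$. A high site is \emph{good} if
\begin{itemize}
\item[(G1)] $W_a(\xi)\le(1+\delta)u$;
\item[(G2)] $\|\xi1_{I_{a'}\setminus I_a}\|_2\le\rho u$ whenever $|a'-a|\le3L$;
\item[(G3)] $\operatorname{dist}(a,L\Z)\ge3\sqrt L$.
\end{itemize}
Any other high site is \emph{bad}. Constants $c,C$ do not depend on $u$ or $s$, and may depend on the order of the expansion.

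\section{Main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let
\[
C_T=\frac{2\tau}{\sqrt3}\prod_{k\ge2}\Bigl(\frac{K^2-\mu_k}{K^2-3\mu_k}\Bigr)^{1/2},\qquad
C_H=\frac{2\tau}{K}\sqrt{\frac{2\pi}3}\prod_{k\ge2}\Bigl(\frac{K^2+\mu_k}{K^2-3\mu_k}\Bigr)^{1/2}.
\]
There are real numbers $a_i$ and $b_i$ such that, for every $m\ge1$, as $x\to\infty$,
\begin{align*}
\gamma_T(x,\infty)&=C_T\,e^{-x^2/(2K^2)}\Bigl(1+\sum_{i=1}^{m-1}a_ix^{-2i}+O(x^{-2m})\Bigr),\\
\gamma_H(x,\infty)&=C_H\,x\,e^{-x^2/K^2}\Bigl(1+\sum_{i=1}^{m-1}b_ix^{-2i}+O(x^{-2m})\Bigr).
\end{align*}
\end{theorem}

\begin{remark}
The products converge by \eqref{mu}. The proof expresses $a_i$ and $b_i$ through Gaussian expectations. The theorem determines the mass of intervals of any polynomial length. For example, $\gamma_T(x,x+x^{-A}]\sim C_TK^{-2}x^{1-A}e^{-x^2/(2K^2)}$ for each $A>1$. We make no claim about pointwise values of the densities.
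\end{remark}

\begin{corollary}
As $k\to\infty$,
\[
m_{2k}(\gamma_T)=2C_T(2K^2)^k\,k!\,\bigl(1+O(1/k)\bigr),\qquad
m_{2k}(\gamma_H)=2C_HK^{2k+1}\sqrt k\;k!\,\bigl(1+O(1/k)\bigr),
\]
and the last factors have complete asymptotic expansions in powers of $1/k$. In particular,
\[
\frac{m_{2k}(\gamma_T)}{(2k-1)!!}\sim2C_T\sqrt{\pi k}\,K^{2k}.
\]
\end{corollary}

\begin{proof}
Insert Theorem \ref{thm:main} in $m_{2k}(\gamma)=4k\int_0^\infty x^{2k-1}\gamma(x,\infty)\,dx$. A bounded range of $x$ contributes only $O(C^k)$. The $i$th terms contribute $2C_Ta_i(2K^2)^{k-i}k\,\Gamma(k-i)$ and $2C_Hb_iK^{2k-2i+1}k\,\Gamma(k-i+\frac12)$, where $a_0=b_0=1$. The remainders are bounded in the same way, and Stirling's series finishes the proof.
\end{proof}

Here is an informal explanation of the theorem. By \eqref{top}, an eigenvalue $Ku$ requires noise of length at least $u$, which costs $e^{-u^2/2}$. The cheapest such noise is $uh_\bt$. We should therefore count the local maxima of $Y$ above $u$, whose number per unit length is of order $u^{\beta-1}e^{-u^2/2}$. The additional power for $\beta=2$ comes from the phase $\theta$. At a maximum of height $v$, the remaining noise raises the eigenvalue from $Kv$ to about $K(v+q_2/v)$. This multiplies the count by $\E e^{q_2}$, which produces the infinite products. The two steps below make this precise.

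\subsection{Step 1}

The first step concerns a single cell $B=\{1,\ldots,L\}$. Put
\[
p_u(y)=\Prob\bigl(\lambda_1(M(\xi1_B))>Ky\bigr).
\]

\begin{theorem}\label{thm:cell}
Let $H_1=C_T/2$ and $H_2=KC_H/\sqrt2$. There are real numbers $c_i=c_i(\beta)$ such that, for every $m\ge1$ and uniformly in $|y-u|\le1$,
\[
p_u(y)=H_\beta\,L\,y^{\beta-1}e^{-y^2/2}\Bigl(1+\sum_{i=1}^{m-1}c_iy^{-2i}+O(u^{-2m})\Bigr).
\]
\end{theorem}

\subsection{Step 2}

The second step says that the cells contribute additively, with an error smaller than every term of the expansion.

\begin{theorem}\label{thm:sum}
For all large $u$,
\[
L^{-1}p_u(u+2e^{-u})-\varepsilon_u\le\nu_\beta(Ku,\infty)\le L^{-1}p_u(u-2e^{-u})+\varepsilon_u .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:cell} and \ref{thm:sum},
\[
\nu_\beta(Ku,\infty)=H_\beta u^{\beta-1}e^{-u^2/2}\Bigl(1+\sum_{i=1}^{m-1}c_iu^{-2i}+O(u^{-2m})\Bigr).
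\]
Now use \eqref{nu}, with $u=x/K$ for $\gamma_T$ and $u=\sqrt2x/K$ for $\gamma_H$.
\end{proof}

\section{Proof of Theorem \ref{thm:cell}}\label{sec:one}

Write $\lambda=\lambda_1(M(\xi1_B))$. We call a quantity \emph{negligible} if it is $O(u^{-A})$ for every $A$.

\subsection*{Conditioning on a peak}

Let $\kappa>0$ be a small constant and put $\omega_j=\max(1,|j|/(2L))^{1/4}$. A point $\bt=(s,\theta)$ with $\sqrt L\le s\le L-\sqrt L$ is a \emph{peak} if $\nabla Y(\bt)=0$ and
\begin{equation}\label{peak}
|\xi_j-uh_\bt(j)|\le\kappa u\,\omega_j\qquad\text{for all }j\in\Z .
\end{equation}
By Lemma \ref{lem:peak}, there is at most one peak, and the event that $\lambda>Ky$ and there is no peak has probability at most $L\varepsilon_u$. Up to this error, $p_u(y)$ is the expected number of peaks on the event $\lambda>Ky$. Multiplying $\xi$ by a phase changes neither its law nor $\lambda$, so we may take $\theta=0$ in the Kac--Rice formula.

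The vectors $h_s$, $h'_s$ and, if $\beta=2$, $ih_s$ are orthogonal. Let $\eta$ be $\xi$ minus its projection onto their span. Then $\eta$ is independent of $(Y,\nabla Y)(s,0)$. Given $Y(s,0)=v$ and $\nabla Y(s,0)=0$, we have $\xi=vh_s+\eta$. Put $\sigma=\|h'\|_2$. At a peak the Hessian of $Y$ is negative definite, and the absolute value of its determinant is
\[
D(v)=\begin{cases}\sigma^2v-\langle\eta,h_s''\rangle,&\beta=1,\\
v\bigl(\sigma^2v-\langle\eta,h_s''\rangle\bigr)-\langle\eta,ih_s'\rangle^2,&\beta=2.\end{cases}
\]
The density of $(Y,\nabla Y)$ at $(v,0)$ is $(2\pi)^{-(\beta+1)/2}\sigma^{-1}e^{-v^2/2}$, and integration over $\theta$ gives a factor $(2\pi)^{\beta-1}$. Proposition \ref{prop:kr} yields
\begin{equation}\label{KR}
p_u(y)=\frac{(2\pi)^{(\beta-3)/2}}{\sigma}\int_{\sqrt L}^{L-\sqrt L}\E\,\mathcal I_s\,ds+O(L\varepsilon_u),\qquad
\mathcal I_s=\int_{\mathcal V}D(v)e^{-v^2/2}dv .
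\end{equation}
Here $\mathcal V$ is the set of $v$ for which the sequence $vh_s+\eta$ has a peak at $(s,0)$ and satisfies $\lambda>Ky$.

\subsection*{A dominating bound}

Lemma \ref{lem:weight} defines $q_r(\eta)$ for the unbounded sequence $\eta$. We have $q_1(\eta)=0$. Write $q=q_2(\eta)=K^{-1}\langle\zeta,S\zeta\rangle\ge0$, where $\zeta=\sqrt2\,\Pi(\eta\varphi_s)$.

Let $v\in\mathcal V$ and $\xi=vh_s+\eta$. Lemma \ref{lem:peak} and \eqref{peak} give $|v-u|\le C\kappa u$, $|\eta_j|\le C\kappa u\omega_j$ and $D(v)\le Cu^\beta$, with $C$ independent of $\kappa$. Write
\[
\xi1_B=vh_s+b,\qquad b=\eta-\xi1_{B^c}.
\]
Then $\|b\|_\infty\le C\kappa u$. We have $|\varphi(t)|\le C/(1+|t|)$, and $s$ is at distance at least $\sqrt L$ from $B^c$. Therefore
\[
\langle b,h_s\rangle=O(uL^{-1/2}),\qquad\|M(b)\varphi_s-\zeta\|\le CuL^{-1/4},\qquad\|\zeta\|\le Cu .
\]

Let $P^\perp$ be the projection onto $\varphi_s^\perp$. Testing with $\varphi_s$ gives $\lambda\ge Kv-o(1)$. By \eqref{gap}, on $\varphi_s^\perp$,
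\[
\lambda-P^\perp M(\xi1_B)P^\perp\ge(1-C\kappa)\,u\,\bigl(K-M(h_s)\bigr).
\]
With $\zeta'=P^\perp M(b)\varphi_s$, the Schur complement formula reads
\[
\lambda=Kv+K\langle b,h_s\rangle+\bigl\langle\zeta',(\lambda-P^\perp M(\xi1_B)P^\perp)^{-1}\zeta'\bigr\rangle .
\]
Since $\lambda>Ky$, it follows that
\begin{equation}\label{vlow}
v>y-\frac{(1+C\kappa)q+1}{u}.
\end{equation}
Fix $\kappa$ so small that $1+C\kappa\le6/5$. The inequality $v^2/2\ge y^2/2+y(v-y)$ now gives
\begin{equation}\label{dom}
\mathcal I_s\le Cu^{\beta+1}e^{-y^2/2}e^{5q/4}.
\end{equation}
By Lemma \ref{lem:gauss}, $\E e^{15q/8}$ is finite and independent of $s$. H\"older's inequality shows that an event of negligible probability contributes a negligible multiple of $e^{-y^2/2}$ to $\E\,\mathcal I_s$.

\subsection*{The expansion}

Fix $m$, and put $r_0=40(m+1)$ and $\epsilon=1/(4r_0)$. For a sequence $b$, let $[b]_\epsilon=\sup_j(1+|j-s|)^{-\epsilon}|b_j|$, and set $Q=1+[\eta]_{\epsilon/2}$. Each $\eta_j$ is a centered Gaussian vector with covariance at most the identity. Union bounds show that $Q$ has Gaussian tails uniformly in $s$, and that the complement of
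\[
\Omega=\bigl\{Q\le u^{1/10},\ |\eta_j|\le\rho u\,\omega_j\text{ for all }j\bigr\}
\]
has negligible probability. For the second condition the bound is $CLe^{-\rho^2u^2/4}$. We may therefore work on $\Omega$.

By Lemma \ref{lem:weight}, $|q_r(\eta)|\le CQ^r$ for $r\le r_0$. So \eqref{vlow} excludes $v<y-1$, while $v>y+1$ contributes a negligible multiple of $e^{-y^2/2}$. For $|v-y|\le1$, condition \eqref{peak} holds automatically. In this range we also have
\[
\|b\|_\infty\le2\rho u,\qquad[b-\eta]_\epsilon\le CuL^{-\epsilon/4}.
\]
Apply Proposition \ref{prop:kato} to $b/v$ and stop after $r_0$ terms. The remainder in $\lambda/K$ is $O(u\rho^{r_0+1})=O(u^{-2m-1})$. By Lemma \ref{lem:weight}, replacing $q_r(b)$ by $q_r(\eta)$ causes a negligible error. Thus
\begin{equation}\label{Lambda}
\lambda/K=\Lambda(v)+O(u^{-2m-1}),\qquad\Lambda(v)=v\Bigl(1+\sum_{r=2}^{r_0}q_r(\eta)v^{-r}\Bigr).
\end{equation}

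On $|v-y|\le1$ we have $\Lambda(v)=v+o(1)$ and $\Lambda'(v)=1+o(1)$. We change variables to $z=\Lambda(v)$. By Lagrange inversion, for $|z|\ge CQ$,
\[
v(z)=z\Bigl(1+\sum_{r\ge2}\tilde q_rz^{-r}\Bigr),\qquad\tilde q_2=-q,\qquad|\tilde q_r|\le(CQ)^r ,
\]
where $\tilde q_r$ is a polynomial in the $q_i(\eta)$ that is homogeneous of degree $r$ in $\eta$. Consequently
\[
z^{-\beta}D(v(z))\,v'(z)\exp\bigl(z^2/2-v(z)^2/2-q\bigr)
\]
is analytic in $1/z$ and bounded by $C$ on the disc $|1/z|\le cQ^{-3}$. Since $Q^3=o(u)$ on $\Omega$, Cauchy's estimates give
\begin{equation}\label{integrand}
D(v(z))v'(z)e^{-v(z)^2/2}=z^\beta e^{-z^2/2}e^q\Bigl(\sum_{i=0}^{2m-1}P_i(\eta)z^{-i}+O(Q^{6m}z^{-2m})\Bigr).
\end{equation}
Here $P_0=\sigma^2$, $|P_i|\le CQ^{3i}$, and $P_i$ does not depend on $u$. The displayed function is unchanged when both $z$ and $\eta$ change sign, so $P_i(-\eta)=(-1)^iP_i(\eta)$.

By \eqref{Lambda}, we must integrate \eqref{integrand} from $y+O(u^{-2m-1})$ to $y+1+o(1)$. The uncertainty in the lower limit costs $O(u^{\beta-1-2m}e^{-y^2/2}e^q)$, and each term may be integrated to infinity at negligible relative cost. Now take expectations. Since $\E[e^qQ^k]$ is bounded for every $k$, the restriction to $\Omega$ can be removed. The odd terms vanish, because $\eta$ is symmetric and $q$ is even. We obtain
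\[
\E\,\mathcal I_s=\sum_{i=0}^{m-1}\E[e^qP_{2i}]\int_y^\infty z^{\beta-2i}e^{-z^2/2}dz+O(u^{\beta-1-2m}e^{-y^2/2}).
\]

As a function of $s$, each $\E[e^qP_{2i}]$ is bounded and has period one. Its integral in \eqref{KR} is therefore $L$ times its mean, up to $O(\sqrt L)$. Repeated integration by parts in $z$ gives an expansion of the stated form. Its coefficients do not depend on $m$, by uniqueness of asymptotic expansions. The leading constant is $(2\pi)^{(\beta-3)/2}\sigma\,\E e^q$, which equals $H_\beta$ by Lemma \ref{lem:gauss}. \qed

\section{Proof of Theorem \ref{thm:sum}}\label{sec:two}

Let $N$ be a multiple of $L$ and let $|y-u|\le1/2$. We shall prove that
\begin{equation}\label{goal}
\frac NLp_u(y+e^{-u})-N\varepsilon_u\le\E\,\cN\bigl(M(\xi1_{[1,N]}),Ky\bigr)\le\frac NLp_u(y-e^{-u})+N\varepsilon_u .
\end{equation}
The theorem follows from Lemma \ref{lem:model}, applied to functions that rise linearly from $0$ to $1$ on an interval of length $Ke^{-u}$ just to the left or just to the right of $Ku$. In this section we consider only cells contained in $[1,N]$, and we write $\lambda_B=\lambda_1(M(\xi1_B))$.

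\subsection*{Removing the bad sites}

Let $J$ be the set of sites within distance $3R$ of a bad site, and put
\[
\tilde\xi=\xi1_{[1,N]\setminus J},\qquad A=M(\tilde\xi).
\]
By (G1), $\|\tilde\xi\|_\infty\le2u$. The rank of $A-M(\xi1_{[1,N]})$ is at most $2|J\cap[1,N]|$. By Lemma \ref{lem:prob}, the expectation of this rank is $o(N\varepsilon_u)$, uniformly in $N$.

Call a high site \emph{clean} if there is no bad site within distance $2R$ of it. A clean site is good. By (G2), it has no bad site within distance $3L$, so its cell does not meet $J$. The window of a high site that is not clean lies in $J$. Call a cell \emph{marked} if it contains a clean site. In each marked cell $B$ choose one clean site $a_B$, and put
\[
I_B=I_{a_B},\qquad B'=\{j:|j-a_B|\le\sqrt L\}\subset B .
\]
Let $n_0$ be the number of marked cells.

If $\lambda_B>K(u-1)$, Lemma \ref{lem:window} shows that the window of some high site meets $B$. If that site is clean, it lies in $B$ by (G3), and $B$ is marked. Otherwise there is a bad site within distance $3R$ of $B$. By Lemma \ref{lem:prob}, the expected number of unmarked cells with $\lambda_B>K(u-1)$ is thus $o(N\varepsilon_u)$.

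\subsection*{Approximate eigenvectors}

Let $B$ be marked. On $B\setminus I_B$ we have $|\xi_j|\le\rho u$. So \eqref{top} and (G1) give
\begin{equation}\label{second}
\lambda_2(M(\xi1_B))\le(1+\delta)u/\sqrt2+\sqrt2\rho u<\tfrac34u,\qquad\lambda_B\le3u .
\end{equation}
Let $\mathcal B$ be the set of marked cells with $\lambda_B>\frac34u$. For $B\in\mathcal B$, let $\phi_B\in\cH$ be a unit eigenvector for $\lambda_B$, so that $\lambda_B\phi_B=\sqrt2\,\Pi(\xi1_B\bar\phi_B)$. Use the weighted norm of Lemma \ref{lem:weight}, with center $a_B$ and exponent $1/4$. It is finite on $\phi_B$, which is a finite combination of columns of $\Pi$. Splitting $B$ into $I_B$ and the rest, we find
\[
\tfrac34u\|\phi_B\|_{(1/4)}\le C\rho u\|\phi_B\|_{(1/4)}+CuR^{1/4}.
\]
Hence $\|\phi_B\|_{(1/4)}\le Cu^{1/4}$, and $\|\phi_B-\phi_B1_{B'}\|\le L^{-1/9}$.

Let $\phi'_B$ be $\phi_B1_{B'}$ normalized. These vectors are orthonormal, because their supports are disjoint. Since $(A-\lambda_B)\phi_B=M(\tilde\xi1_{B^c})\phi_B$, we have
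\[
\|\phi_B'-\phi_B\|\le2L^{-1/9},\qquad\|(A-\lambda_B)\phi'_B\|\le CuL^{-1/9}.
\]
Let $P$ be the projection onto their span, let $P^\perp=1-P$, and let $A_0=\sum_{B\in\mathcal B}\lambda_B\,\phi'_B\otimes\phi'_B$. Then $\|AP-A_0\|_1\le Cun_0L^{-1/9}$, and so
\begin{equation}\label{split}
A=A_0+P^\perp AP^\perp+E_1,\qquad\|E_1\|_1\le Cun_0L^{-1/9}.
\end{equation}

\subsection*{The rest of the spectrum}

Write $\tilde\xi=\xi^\circ+\sum_B\xi1_{I_B}$, where the sum runs over marked cells. If $a$ lies in a marked cell, then $W_a(\xi^\circ)\le\rho u$ by (G2). For every site $a$ we have $W_a(\xi^\circ)\le(1-\delta)u$. Indeed, this is clear if $a$ is not high. If $a$ is high but not clean, its window lies in $J$. If $a$ is clean, then either it lies in a marked cell or its window misses $[1,N]$. Lemma \ref{lem:window} now gives
\begin{equation}\label{background}
M(\xi^\circ)\le\Pi\diag(U)\Pi,\qquad
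U_j=\begin{cases}K\rho u+Cu^{1/2},&j\in\bigcup B',\\K(1-\delta)u+Cu^{1/2},&\text{otherwise.}\end{cases}
\end{equation}

Next let $B$ be marked and put $A_B=M(\xi1_{I_B})$. By \eqref{second},
\[
A_B\le(\tfrac34+2\rho)u+3u\,\phi_B\otimes\phi_B,
\]
where the last term is absent if $B\notin\mathcal B$. Multiply this inequality by $\Pi1_{B'}$ on the left and by $1_{B'}\Pi$ on the right. We have $\|1_{I_B}\Pi(1-1_{B'})\|\le CR^{1/2}L^{-1/4}$, and $A_B$ has rank $O(R)$. So the left side changes by at most $L^{-1/9}$ in trace norm. Also $\|\Pi1_{B'}\phi_B-\phi_B'\|\le3L^{-1/9}$. Therefore
\[
A_B\le(\tfrac34+2\rho)u\,\Pi1_{B'}\Pi+3u\,\phi'_B\otimes\phi'_B+E_B,\qquad\|E_B\|_1\le CuL^{-1/9}.
\]
Sum over $B$ and add \eqref{background}. Since $\frac34<\sqrt{2/3}\le K$ and $u^{1/2}=o(\delta u)$, we get
\begin{equation}\label{rest}
A\le K(1-\delta/2)u+3uP+E_2,\qquad\|E_2\|_1\le Cun_0L^{-1/9}.
\end{equation}

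\subsection*{Counting}

By \eqref{split} and \eqref{rest},
\[
A\le A_0+K(1-\delta/2)uP^\perp+E_1+P^\perp E_2P^\perp .
\]
The second term has no spectrum above $K(u-1)$. Apply \eqref{weyl} to this inequality and to \eqref{split}, with $t'=Ke^{-u}$. This gives
\[
\cN\bigl(A_0,K(y+e^{-u})\bigr)-Cue^un_0L^{-1/9}\le\cN(A,Ky)\le\cN\bigl(A_0,K(y-e^{-u})\bigr)+Cue^un_0L^{-1/9}.
\]
By Lemma \ref{lem:prob}, $\E n_0\le N\exp(-u^2/2+2u^{7/4})$, so the error terms have expectation $o(N\varepsilon_u)$. For $t\ge K(u-1)$, the number $\cN(A_0,t)$ counts the marked cells with $\lambda_B>t$. We saw that the unmarked cells and the removal of $J$ each cost $o(N\varepsilon_u)$. This proves \eqref{goal}. \qed

\appendix
\section*{Appendix: Lemmas}

Existence and uniqueness for the extremal problem go back to \cite{GRR}. We include a proof because we need the complex case. The spectral bounds in part (ii) supply the nondegeneracy used in Section \ref{sec:one}.

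\begin{lemma}\label{lem:max}
\textup{(i)} There is a unique nonnegative maximizer $g$ of $F$ on the unit sphere. It is even, and all maximizers have the form $e^{i(\theta+\pi sx)}g(x)$.

\textup{(ii)} The relations \eqref{mu} hold, and the eigenfunctions for $\mu_0$ and $\mu_1$ are $g$ and $xg$.

\textup{(iii)} Every derivative of $\varphi$ is $O((1+|t|)^{-1})$, and every derivative of $h$ is $O((1+|t|)^{-2})$, including those of order zero.

\textup{(iv)} If $\limsup\|b_n\|_2\le1$ and $\liminf\lambda_1(M(b_n))\ge K$, then $\inf_\bt\|b_n-h_\bt\|_2\to0$.
\end{lemma}

\begin{proof}
Let $f_n$ be a maximizing sequence. Since $F(f_n)\le\|\hat f_n\|_\infty^2$, we may modulate $f_n$ so that $|\hat f_n(0)|\ge1/2$. A subsequence converges weakly to some $f\ne0$, and the transforms converge pointwise. With $t=\|f\|_2^2$, the Br\'ezis--Lieb lemma \cite{BL} gives $K^2\le K^2(t^2+(1-t)^2)$, so $t=1$. Thus maximizers exist, and maximizing sequences are precompact up to modulation.

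For a unit vector $f$, put $\tilde f(x)=\overline{f(-x)}$ and let $\cG_f$ have kernel $(f*\tilde f)(x-x')$ on $[-\frac12,\frac12]$. This operator is positive semidefinite, with a continuous kernel and trace one. A maximizer satisfies $\cG_ff=K^2f$, so it is continuous on the interval. Suppose it is nonnegative. The same equation shows that its zero set is open, hence empty. The eigenvalue $K^2>1/2$ is simple and $\cG_f$ commutes with reflection, so $f$ is even.

Suppose that $g_1\ne g_2$ are two nonnegative maximizers. Write $g_{1,2}=\sqrt c\,e\pm\sqrt{1-c}\,f$ with $e,f$ real, even and orthonormal. Young's inequality gives $(\int g_i)^2\ge F(g_i)\ge2/3$. Hence $\langle g_1,g_2\rangle\ge1/3$, that is, $2/3\le c<1$. Put
\[
\Theta=\frac12\int\hat e^2\hat f^2=\langle f,\cG_ef\rangle=\langle e,\cG_fe\rangle .
\]
The trace of $\cG_e$ on even functions is $\frac12+\frac14(\int e)^2\le\frac34$, and likewise for $f$. So $F(e)$ and $F(f)$ are at most $\frac34-\Theta$. As $\Theta^2\le F(e)F(f)$, we get $\Theta\le3/8$. Adding and subtracting the equations for $g_1$ and $g_2$ gives
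\[
K^2=cF(e)+3(1-c)\Theta=3c\,\Theta+(1-c)F(f).
\]
The second expression and $F(f)\le K^2$ give $\Theta\ge K^2/3\ge2/9$. The first gives $K^2\le c(\frac34-\Theta)+3(1-c)\Theta$. This bound is linear in $c$. It is at most $5/8$ at $c=2/3$ and at most $19/36$ at $c=1$, which contradicts $K^2\ge2/3$. So $g$ is unique.

If $f$ is any maximizer, then $|f*f|\le|f|*|f|$ forces $|f|=g$ and equality everywhere. A continuous argument $\vartheta$ of $f$ then satisfies $\vartheta(x)+\vartheta(x')=2\vartheta((x+x')/2)$, so it is affine. This proves (i).

On the interval, $K^2g=g*g*g$. Multiplying by $x$ gives $K^2xg=3\,g*g*(xg)$. So $K^2$ and $K^2/3$ are eigenvalues of $\cG$. The others sum to $1-4K^2/3\le1/9<K^2/3$, which proves (ii).

By Riesz's inequality \cite[Theorem 3.7]{LL}, the symmetric decreasing rearrangement of $g$ is a maximizer, so it equals $g$. Thus each $x^kg$ has bounded variation, which gives (iii).

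For (iv), let $\psi_n=2^{-1/2}\hat f_n$ be a unit top eigenvector of $M(b_n)$. Then $\langle b_n,\sqrt2\psi_n^2\rangle\to K$ and $\|\sqrt2\psi_n^2\|_2^2=F(f_n)\le K^2$. So $f_n$ is maximizing and $\|b_n-\sqrt2\psi_n^2/K\|_2\to0$. By precompactness and (i), the distance from $\psi_n$ to the set of $\F$-valued functions $e^{i\theta}\varphi_s$ tends to zero. Squaring gives the claim.
\end{proof}

\begin{lemma}\label{lem:model}
If $f$ is bounded and Lipschitz and vanishes on $(-\infty,0]$, then
\[
\lim_{N\to\infty}N^{-1}\E\tr f\bigl(M(\xi1_{[1,N]})\bigr)=\int f\,d\nu_\beta .
\]
\end{lemma}

\begin{proof}
We use the circulant embedding of \cite{SV13}. By Proposition \ref{prop:bdj} we may take Gaussian entries and odd $n$. Let $\Pi^{(n)}$ be the real $2n\times2n$ projection with entries $(2n)^{-1}\sum_{|l|<n/2}e^{i\pi(j-k)l/n}$. If $(t_k)$ has period $2n$, then $n^{-1/2}(t_{j-k})_{j,k\le n}$, padded with zeros, is unitarily equivalent to $\sqrt2\,\Pi^{(n)}\diag(d)\Pi^{(n)}$, where
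\[
d_j=(2n)^{-1/2}\sum_{k\bmod 2n}t_ke^{i\pi jk/n}.
\]
For $\mathbf T_n$, take $t_{\pm k}=X_k$ for $0<k<n$, $t_0=\sqrt2X_0$ and $t_n=\sqrt2X_n$. The change in $t_0$ does not affect the limit law. Put $\xi^{(n)}=d$. For $\mathbf H_n$, reverse the columns to get a Toeplitz matrix with independent $t_k$, add one more independent entry, and put $\xi^{(n)}=\sqrt2d$. In both cases $\xi^{(n)}_1,\ldots,\xi^{(n)}_{n-1}$ are i.i.d.\ standard Gaussian in $\F$, $\xi^{(n)}_{2n-j}=\overline{\xi^{(n)}_j}$, and $\E|\xi^{(n)}_j|^2\le2$ for all $j$. Define $M^{(n)}$ like $M$, using $\Pi^{(n)}$ and $\xi^{(n)}$. Then $(2n)^{-1}\E\tr f(M^{(n)})\to\int f\,d\nu_\beta$.

Fix $N$ and put
\[
e_N=N^{-1}\sum_{j\in[1,N],\,k\notin[1,N]}\Pi_{jk}^2,
\]
which tends to zero as $N\to\infty$. Let $\Pi'$ be the block diagonal $2n\times2n$ matrix with blocks $(\Pi_{jk})_{j,k\le N}$ and a last incomplete block equal to zero. The rows of $\Pi^{(n)}$ have squared norm $1/2$, and its entries converge to those of $\Pi$. So $(2n)^{-1}\|\Pi^{(n)}-\Pi'\|_{HS}^2\to e_N$. Replacing $\Pi^{(n)}$ by $\Pi'$ therefore changes $M^{(n)}$ by at most $Cn(e_N+o(1))$ in expected squared Hilbert--Schmidt norm. The change in expected trace norm is at most $Cn(\sqrt{e_N}+o(1))$.

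All but boundedly many blocks of the resulting operator have the law of $1_{[1,N]}M(\xi1_{[1,N]})1_{[1,N]}$. This differs from $M(\xi1_{[1,N]})$ by an operator of rank $O(N)$ whose expected squared Hilbert--Schmidt norm is $O(Ne_N)$. Letting $n\to\infty$, we see that the two sides of the lemma differ by $O(\sqrt{e_N})$ for fixed $N$.
\end{proof}

The next lemma is a version of the IMS localization formula \cite{CFKS}, with a band-limited partition of unity.

\begin{lemma}\label{lem:window}
For finitely supported $b$, we have $M(b)\le\Pi\diag(U)\Pi$, where
\[
U_j=K\max_{|a-j|\le R}W_a(b)+Cu^{-1/2}\max_aW_a(b).
\]
In particular, if $W_a(b)\le(1-\delta)u$ for all $a$, then $\lambda_1(M(b))<K(u-1)$.
\end{lemma}

\begin{proof}
Let $\epsilon=u^{-1/2}$ and $\chi(t)=\sqrt{2/\epsilon}\,\sin(\pi\epsilon t/2)/(\pi t)$. Then $\sum_j\chi(j)^2=1$ and $\sum_{|j|>R}\chi(j)^2\le1/(\epsilon R)\le2\epsilon$. For $\psi\in\cH$ and $a\in\Z$, put $\psi^a=\chi(\cdot-a)\psi$. Then $\psi^a=2^{-1/2}\hat f_a$, with $f_a$ supported in an interval of length $1+\epsilon$, and $\sum_j|\psi^a(j)|^2=\|f_a\|_2^2$.

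By Parseval's identity, $2\sum_j|\psi^a(j)|^4$ is the squared norm, over one period, of the $2$-periodization of $f_a*f_a$. Dilation gives $\|f_a*f_a\|_2^2\le(1+\epsilon)K^2\|f_a\|_2^4$. The overlap in the periodization has length $2\epsilon$ and adds at most $4\epsilon\|f_a\|_2^4$. Hence $\|\sqrt2(\psi^a)^2\|_{\ell^2}\le(K+C\epsilon)\|\psi^a\|^2$.

Since $\psi^2=\sum_a(\psi^a)^2$ on $\Z$, the Cauchy--Schwarz inequality on each window gives
\[
\langle\psi,M(b)\psi\rangle\le(K+C\epsilon)\sum_aW_a(b)\sum_j\chi(j-a)^2|\psi(j)|^2+C\epsilon\|b\|_\infty\|\psi\|^2 .
\]
Split the sum over $a$ according to whether $|a-j|\le R$, and use $\|b\|_\infty\le\max_aW_a(b)$. The last claim holds because $u^{1/2}=o(\delta u)$.
\end{proof}

\begin{lemma}\label{lem:prob}
For large $u$, a given site is high with probability at most $\exp(-u^2/2+2u^{7/4})$. The expected number of bad sites in a cell is at most $L\exp(-u^2/2-u^{7/4}/2)$.
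\end{lemma}

\begin{proof}
A window carries at most $5u$ real Gaussian variables. By Gaussian concentration,
\[
\Prob(W_a(\xi)>t)\le\exp\bigl(-(t-\sqrt{5u})^2/2\bigr),\qquad t\ge\sqrt{5u}.
\]
This gives the first claim. It also bounds the probability that (G1) fails by $\exp(-u^2/2-\frac34u^{7/4})$. Condition (G2) is independent of $\xi1_{I_a}$ and fails with probability at most $7L\exp(-u^{19/10}/3)$. Condition (G3) fails for a fraction at most $7L^{-1/2}$ of the sites. Multiply the last two bounds by the probability of being high, and add the three contributions.
\end{proof}

\begin{lemma}\label{lem:weight}
Fix a center $s\in\R$. Put $w_j=1+|j-s|$ and $\|c\|_{(\alpha)}=\|w^\alpha c\|_2$, and let $\ell^2_\alpha$ be the corresponding space. The following bounds are uniform in $s$.

\textup{(i)} $\Pi$ is bounded on $\ell^2_\alpha$, uniformly in $0\le\alpha\le1/4$.

\textup{(ii)} Let $r\le r_0$ and $\epsilon=1/(4r_0)$. The formula in Proposition \ref{prop:kato} defines $q_r(b)$ whenever $[b]_\epsilon=\sup_jw_j^{-\epsilon}|b_j|$ is finite. This function is homogeneous of degree $r$, and
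\[
|q_r(b)-q_r(b')|\le C[b-b']_\epsilon\bigl([b]_\epsilon+[b']_\epsilon\bigr)^{r-1}.
\]
\end{lemma}

\begin{proof}
Since $|w_j-w_k|\le|j-k|$, the entries of $w^\alpha\Pi w^{-\alpha}-\Pi$ are bounded in absolute value by
\[
|\Pi_{jk}|\,\bigl|(w_j/w_k)^{1/4}-1\bigr|\le w_k^{-1/4}\max(w_j,w_k)^{-3/4}=:k_{jk}.
\]
We have $\sum_kk_{jk}w_k^{-1/2}\le Cw_j^{-1/2}$ and $\sum_jk_{jk}w_j^{-1/2}\le Cw_k^{-1/2}$. Schur's test gives (i).

By (i), $M(b)$ maps $\ell^2_\alpha$ to $\ell^2_{\alpha-\epsilon}$ with norm at most $C[b]_\epsilon$, for $\epsilon\le\alpha\le1/4$. By Lemma \ref{lem:max}(iii), $\varphi_s\in\ell^2_{1/4}$, and $M(h_s)$ maps $\ell^2$ boundedly into $\ell^2_{1/4}$. The identity $KS=1-\varphi_s\otimes\varphi_s+M(h_s)S$ then shows that $S$ is bounded on each $\ell^2_\alpha$. A matrix element with at most $r_0$ factors $M(b)$ starts in $\ell^2_{1/4}$ and loses $\epsilon$ at each factor. It is therefore a multilinear form that is bounded for $[\,\cdot\,]_\epsilon$, which gives (ii).
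\end{proof}

\begin{lemma}\label{lem:gauss}
We have $\sigma=2\pi\tau/\sqrt3$. The law of $q=q_2(\eta)$ does not depend on $s$, $\E e^{tq}<\infty$ for $t<2$, and
\[
\E e^q=\prod_{k\ge2}\Bigl(\frac{K^2-\mu_k}{K^2-3\mu_k}\Bigr)^{1/2}\prod_{k\ge1}\Bigl(\frac{K^2+\mu_k}{K^2-\mu_k}\Bigr)^{(\beta-1)/2}.
\]
Consequently $(2\pi)^{(\beta-3)/2}\sigma\,\E e^q=H_\beta$.
\end{lemma}

\begin{proof}
Choose real orthonormal eigenfunctions $\psi_k\in\cH$ of $\cG$, so that $2\int\varphi^2\psi_k\psi_l=\mu_k1_{k=l}$. By Lemma \ref{lem:max}(ii), we may take $\psi_0=\varphi$ and $\psi_1$ proportional to $\varphi'$. Hence
\[
\sigma^2=\frac8{K^2}\int\varphi^2\varphi'^2=\frac43\|\varphi'\|_2^2=\frac43\pi^2\tau^2 .
\]

Translate the $\psi_k$ by $s$. The coordinates of $\sqrt2\,\Pi(\xi\varphi_s)$ along $\psi_k$, and along $i\psi_k$ if $\beta=2$, are independent centered Gaussian variables with variance $\mu_k$. Those along $\psi_0$, $\psi_1$ and $i\psi_0$ are nonzero multiples of $\langle\xi,h_s\rangle$, $\langle\xi,h_s'\rangle$ and $\langle\xi,ih_s\rangle$. Passing from $\xi$ to $\eta$ sets these to zero and leaves the others unchanged. The eigenvalues of $M(h_s)$ on $\psi_k$ and $i\psi_k$ are $\mu_k/K$ and $-\mu_k/K$. So, with independent standard normal variables $Z_k$ and $Z_k'$,
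\[
q=\sum_{k\ge2}\frac{\mu_k}{K^2-\mu_k}Z_k^2+(\beta-1)\sum_{k\ge1}\frac{\mu_k}{K^2+\mu_k}Z_k'^2 .
\]
By \eqref{mu}, the coefficients are summable and at most $1/4$. The claims follow from $\E e^{aZ^2}=(1-2a)^{-1/2}$. For the last one, note that the factor with $k=1$ equals $\sqrt2$ when $\beta=2$.
\end{proof}

\begin{lemma}\label{lem:peak}
Let $\kappa$ be small enough and then $u$ large enough. There is at most one peak. At a peak, $|Y(\bt)-u|\le C\kappa u$, and $\nabla^2Y(\bt)$ is negative definite with norm at most $Cu$. The constant $C$ does not depend on $\kappa$. Moreover,
\[
\Prob\bigl(\lambda_1(M(\xi1_B))>K(u-1)\text{ and there is no peak}\bigr)\le L\varepsilon_u .
\]
\end{lemma}

\begin{proof}
Put
\[
\Gamma_{\bt_0}(\bt)=\langle h_{\bt_0},h_\bt\rangle=\cos(\theta-\theta_0)\int h(t)h(t+s-s_0)\,dt .
\]
This function has a nondegenerate maximum, equal to $1$, at $\bt_0$. It is bounded away from $1$ outside each neighborhood of $\bt_0$. For $0\le s\le L$ we have $\sum_j\omega_j(1+|j-s|)^{-2}\le C$. So, if \eqref{peak} holds at $\bt_0$, Lemma \ref{lem:max}(iii) shows that $Y/u$ is within $C\kappa$ of $\Gamma_{\bt_0}$ in $C^2$ norm on $0\le s\le L$. This gives the bounds at a peak $\bt_0$. A second peak $\bt$ would satisfy $\Gamma_{\bt_0}(\bt)\ge1-C\kappa$. It would then lie in a ball around $\bt_0$ on which $Y$ is strictly concave, so $\bt=\bt_0$.

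For the last claim, exclude two events. The first is that there is a bad site within distance $R$ of $B$. The second is that some $a\in B$ is high and $|\xi_j|>\rho u\omega_j$ for some $j\notin I_a$. Lemma \ref{lem:prob} bounds the first. By independence, the second has probability at most
\[
L\exp(-u^2/2+2u^{7/4})\cdot CLe^{-\rho^2u^2/4}.
\]
Together they have probability at most $L\varepsilon_u$.

Suppose that neither event occurs and that $\lambda_1(M(\xi1_B))>K(u-1)$. By Lemma \ref{lem:window} and (G3), $B$ contains a good site $a$. By (G1) and (G2), the sequence $b=\xi1_{I_a}/u$ satisfies $\|b\|_2\le1+o(1)$ and $\lambda_1(M(b))\ge K-o(1)$. Lemma \ref{lem:max}(iv) gives a point $\bt_0$ with $\|b-h_{\bt_0}\|_2=o(1)$, uniformly over such configurations. Necessarily $|s_0-a|\le R+C$, so $2\sqrt L\le s_0\le L-2\sqrt L$. It follows that \eqref{peak} holds at $\bt_0$ with $o(1)$ in place of $\kappa$. By the first paragraph, $Y$ has a local maximum at distance $o(1)$ from $\bt_0$. That point satisfies \eqref{peak}, so it is a peak.
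\end{proof}

\begin{thebibliography}{99}
\bibitem{Adamczak} R. Adamczak (2010). A few remarks on the operator norm of random Toeplitz matrices. \emph{J. Theoret. Probab.} \textbf{23}, 85--108.
\bibitem{AW} J.-M. Aza\"is and M. Wschebor (2009). \emph{Level Sets and Extrema of Random Processes and Fields}. Wiley.
\bibitem{Bai} Z. D. Bai (1999). Methodologies in spectral analysis of large-dimensional random matrices, a review. \emph{Statist. Sinica} \textbf{9}, 611--677.
\bibitem{BV} A. Bose and P. Vishwakarma (2026). Revisiting Toeplitz and Hankel random matrices via $*$-convergence of circulant-type matrices. arXiv:2605.16160.
\bibitem{BL} H. Br\'ezis and E. Lieb (1983). A relation between pointwise convergence of functions and convergence of functionals. \emph{Proc. Amer. Math. Soc.} \textbf{88}, 486--490.
\bibitem{BDJ} W. Bryc, A. Dembo and T. Jiang (2006). Spectral measure of large random Hankel, Markov and Toeplitz matrices. \emph{Ann. Probab.} \textbf{34}, 1--38.
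\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon (1987). \emph{Schr\"odinger Operators}. Springer.
\bibitem{GRR} A. Garsia, E. Rodemich and H. Rumsey (1969). On some extremal positive definite functions. \emph{J. Math. Mech.} \textbf{18}, 805--834.
\bibitem{HL} B. I. Halperin and M. Lax (1966). Impurity-band tails in the high-density limit. I. \emph{Phys. Rev.} \textbf{148}, 722--740.
\bibitem{HM} C. Hammond and S. J. Miller (2005). Distribution of eigenvalues for the ensemble of real symmetric Toeplitz matrices. \emph{J. Theoret. Probab.} \textbf{18}, 537--566.
\bibitem{Kato} T. Kato (1976). \emph{Perturbation Theory for Linear Operators}, 2nd ed. Springer.
\bibitem{LL} E. H. Lieb and M. Loss (2001). \emph{Analysis}, 2nd ed. Amer. Math. Soc.
\bibitem{LW} D.-Z. Liu and Z.-D. Wang (2009). Limit distribution of eigenvalues for random Hankel and Toeplitz band matrices. arXiv:0904.2958.
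\bibitem{Liu} J. Liu (2012). Tail approximations of integrals of Gaussian random fields. \emph{Ann. Probab.} \textbf{40}, 1069--1104.
\bibitem{Meckes} M. W. Meckes (2007). On the spectral norm of a random Toeplitz matrix. \emph{Electron. Commun. Probab.} \textbf{12}, 315--325.
\bibitem{Onatski} A. Onatski (2025). Precise asymptotics for the norm of large random rectangular Toeplitz matrices. arXiv:2509.04349.
\bibitem{Pit} V. I. Piterbarg (1996). \emph{Asymptotic Methods in the Theory of Gaussian Processes and Fields}. Amer. Math. Soc.
\bibitem{SV11} A. Sen and B. Vir\'ag (2011). Absolute continuity of the limiting eigenvalue distribution of the random Toeplitz matrix. \emph{Electron. Commun. Probab.} \textbf{16}, 706--711.
\bibitem{SV13} A. Sen and B. Vir\'ag (2013). The top eigenvalue of the random Toeplitz matrix and the sine kernel. \emph{Ann. Probab.} \textbf{41}, 4050--4079.
\bibitem{ZL} J. Zittartz and J. S. Langer (1966). Theory of bound states in a random potential. \emph{Phys. Rev.} \textbf{148}, 741--747.
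\end{thebibliography}

\end{document}
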